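# A Complete Axiomatization of Branching Probabilistic Bisimilarity for Finite-State Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek, Groote and De Vink axiomatized rooted branching probabilistic bisimilarity for recursion-free processes, using two axioms whose side conditions refer to bisimilarity itself. This paper gives a sound and complete axiomatization for their language extended with arbitrary, possibly unguarded, recursion. All side conditions are syntactic. Silent cycles are treated by letting weak transitions pass to the limit, which leaves the equivalence unchanged on processes without such cycles. For recursion-free processes the theory consists of unconditional equations. One family of these has unbounded size, which is shown to be unavoidable over an infinite set of actions. The proofs rest on a state-based characterization of the equivalence.

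## 1 Introduction

In [12], Van Glabbeek, Groote and De Vink introduce a branching bisimilarity on distributions, for the language of [2] with non-deterministic and probabilistic choice. Their main result, Theorem 6.10, is a complete axiomatization of its rooted version. It has two limitations, both raised in their concluding remarks. First, the language has no recursion. Second, the axioms BP and G for silent steps have a side condition $E\sqsubseteq P$ that is defined through branching bisimilarity. They offer a syntactic form of G, but report that an earlier syntactic form of the other axiom was incorrect.

Recursion has been axiomatized for neighbouring equivalences. Without probabilities, this was done by Milner [16] for weak bisimilarity and by Van Glabbeek [10] for branching bisimilarity. For state-based probabilistic weak bisimilarity, Deng and Palamidessi [6] treat guarded recursion, and Fischer and Van Glabbeek [9] arbitrary recursion. State-based branching equivalences on other probabilistic models are axiomatized in [1,19]. The weak counterpart of the equivalence of [12] is studied in [7,8]. Recently, Li et al. [15] proved a congruence theorem, covering recursion, for a finer, state-based branching bisimilarity. None of these results axiomatizes the equivalence of [12]. (The bibliography of [15] lists what appears to be a later version of [12]. We have not seen it, and we compare with the arXiv text.)

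A typical identity that we want to derive is Von Neumann's simulation of a fair coin by a biased one. For $H\equiv \mathit{heads}.\partial(\mathbf 0)$ and $T\equiv\mathit{tails}.\partial(\mathbf 0)$ it reads

$$\mathsf{rec}X.\tau.\Big(\partial\big(\tau.(\partial(X)\oplus_r\partial(H))\big)\oplus_r\partial\big(\tau.(\partial(T)\oplus_r\partial(X))\big)\Big)\;=\;\tau.\big(\partial(H)\oplus_{1/2}\partial(T)\big).$$

The left-hand side has a silent cycle. Moreover, after the first toss it is in a state that corresponds to a distribution over states of the right-hand side, but to no single one of them.

We remove both limitations. Theorem 6.5 gives a complete axiomatization for all finite-state processes, with syntactic side conditions only. Theorem 5.6 shows that unconditional equations suffice in the absence of recursion. Theorem 7.1 shows that finitely many equation schemes do not.

The completeness proof of [12] makes a process concrete by induction on its size, which is not possible in the presence of cycles. Instead, we show that bisimilarity on a finite automaton is the kernel of a linear map with simple local properties. This map provides a second solution to the defining equations of a guarded process, and the uniqueness argument of [16] then applies. Unguarded recursion is eliminated afterwards.

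Sections 2 and 3 fix notation, the language and the equivalence. Section 4 contains the state-based characterization and the congruence results. Sections 5 and 6 prove completeness, for guarded and for arbitrary terms respectively. Section 7 proves the negative result, and Section 8 concludes.

## 2 Preliminaries

$\mathit{Distr}(S)$ is the set of finitely supported distributions over $S$, viewed as vectors in $\mathbb R^S$. We write $\mathit{spt}(\mu)$ for the support, $\delta(s)$ for a Dirac distribution, and $\mu\oplus_r\nu$ for $r\mu+(1-r)\nu$. Functions on states are extended linearly.

An *automaton* is a set of states with transitions $s\xrightarrow{\alpha}\mu$ from states to distributions. It is *finite* if it has finitely many states and transitions. A *path* steps from a state to a member of the support of one of its transitions. A set of states is *closed* if no path leaves it. A *trap* is a non-empty set $U$ of states, each of which has a $\tau$-transition with support in $U$.

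As in [12], $\mu\xrightarrow{\alpha}\mu'$ means that $\mu=\sum_ip_i\delta(s_i)$ and $\mu'=\sum_ip_i\mu_i$ with $s_i\xrightarrow{\alpha}\mu_i$ for all $i$. The relation $\xrightarrow{(\alpha)}$ is defined likewise, but for $\alpha=\tau$ it also allows $\mu_i=\delta(s_i)$. We write $\mu\Rightarrow\nu$ if some sequence $\mu=\mu_0\xrightarrow{(\tau)}\mu_1\xrightarrow{(\tau)}\cdots$ converges to $\nu$. Infinitary weak transitions of this kind are also used in [5,9].

For a $\tau$-transition $e=(s\xrightarrow{\tau}\eta)$ put $s_e=s$ and $d_e=\eta-\delta(s)$. The next lemma is a version of the description of weak transitions by flows in [14].

**Lemma 2.1.** Consider a finite automaton.

(a) $\mu\Rightarrow\nu$ iff $\nu-\mu$ is a non-negative combination of the $d_e$. In particular, $\Rightarrow$ is transitive and closed under convex combinations.

(b) If there is no cycle of $\tau$-transitions, then $\Rightarrow$ is the reflexive transitive closure of $\xrightarrow{(\tau)}$.

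**Proof.** "Only if" holds because a finitely generated cone is topologically closed.

Let $\nu-\mu=\sum_ef_ed_e$ with $f_e\ge0$. To *fire* $e$, take $m=\min(f_e,\mu(s_e))$, add $md_e$ to $\mu$, and subtract $m$ from $f_e$. This is a $\xrightarrow{(\tau)}$-step, and it preserves the equation. Fire all transitions cyclically. The amounts $m$ have a finite sum, so $\mu$ and $f$ converge, say to $\mu^*$ and $f^*$, and $f^*_e>0$ implies $\mu^*(s_e)=0$. From $\nu-\mu^*=\sum_ef^*_ed_e$ we get $\nu(s)\ge\mu^*(s)$ whenever $\mu^*(s)>0$. Hence $\nu=\mu^*$.

For (b), fire each transition once, in topological order. Inductively, when $e$ is fired all flow into $s_e$ has been used up. So $\mu(s_e)\ge f_e$, and $f_e$ is used up too. ∎

## 3 Branching bisimilarity for recursive processes

We use the language of [9], over a set $\mathcal A$ of actions containing $\tau$ and an infinite set of variables.

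**Definition 3.1 (Syntax).** Non-deterministic and probabilistic terms are given by

$$E::=\mathbf 0\mid\alpha.P\mid E+E\mid X\mid\mathsf{rec}X.E\qquad\qquad P::=\partial(E)\mid P\oplus_rP$$

with $\alpha\in\mathcal A$ and $r\in(0,1)$. Terms are taken up to renaming of bound variables.

Following [16], free variables are observable. We treat them as additional labels.

**Definition 3.2 (Operational semantics).** Put $[\![\partial(E)]\!]=\delta(E)$ and $[\![P\oplus_rQ]\!]=[\![P]\!]\oplus_r[\![Q]\!]$. The transitions are generated as follows:

- $\alpha.P\xrightarrow{\alpha}[\![P]\!]$ and $X\xrightarrow{X}\delta(\mathbf 0)$;
- $E+F$ has the transitions of $E$ and those of $F$;
- if $E\xrightarrow{\alpha}\mu$ and $\alpha\ne X$, then $\mathsf{rec}X.E\xrightarrow{\alpha}\mu[\mathsf{rec}X.E/X]$.

By structural induction, each term lies in a finite closed set, and every substitution $\sigma$ has the following property.

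> **(S)** The transitions of $G\sigma$ are the pairs $(\alpha,\mu\sigma)$ with $G\xrightarrow{\alpha}\mu$ and $\alpha\notin\mathrm{dom}\,\sigma$, together with the transitions of $\sigma(X)$ for each $X\in\mathrm{dom}\,\sigma$ such that $G$ has an $X$-transition.

In particular, $\mathsf{rec}X.E$ has the same transitions as $E[\mathsf{rec}X.E/X]$.

**Definition 3.3 (Branching probabilistic bisimilarity [12]).** A symmetric relation $\mathcal R$ on distributions is a *branching bisimulation* if $\mu\mathrel{\mathcal R}\nu$ implies the following.

(a) If $\mu=\sum_ip_i\mu_i$ with all $p_i>0$, then $\nu\Rightarrow\bar\nu=\sum_ip_i\nu_i$ with $\mu\mathrel{\mathcal R}\bar\nu$ and $\mu_i\mathrel{\mathcal R}\nu_i$ for all $i$.

(b) If $\mu\xrightarrow{\alpha}\mu'$, then $\nu\Rightarrow\bar\nu\xrightarrow{(\alpha)}\nu'$ with $\mu\mathrel{\mathcal R}\bar\nu$ and $\mu'\mathrel{\mathcal R}\nu'$.

The largest branching bisimulation is denoted $\sim_b$. For states, $s\sim_{rb}s'$ holds if each $s\xrightarrow{\alpha}\mu$ is matched by some $\delta(s')\xrightarrow{\alpha}\mu'$ with $\mu\sim_b\mu'$, and vice versa. For distributions, $\mu\sim_{rb}\nu$ holds if $\mu=\sum_ip_i\delta(s_i)$ and $\nu=\sum_ip_i\delta(s'_i)$ with $s_i\sim_{rb}s'_i$ for all $i$. In these relations, $s$ stands for $\delta(s)$ and $P$ for $[\![P]\!]$.

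Both relations are unaffected by restriction to a closed set. States of different automata are compared in the disjoint union.

In [12], $\sim_{rb}$ is the largest decomposable relation with the rooted transfer property. This is the same relation. Decomposing twice yields the pairs $s_i,s_i'$, and the converse holds because $\sim_b$ is closed under convex combinations (Corollary 4.4).

By Lemma 2.1(b), Definition 3.3 is thus exactly that of [12] on processes without silent cycles. To see why we allow limits in general, let $F\equiv a.\partial(\mathbf 0)$ and $A\equiv\mathsf{rec}X.\tau.(\partial(X)\oplus_{1/2}\partial(F))$. With finite weak transitions only, $A$ would be equivalent to $\delta(A)\oplus_{1/2}\delta(F)$ but not to $F$. The cancellation law of [11,12] would then fail.

Guardedness is expressed by a syntactic predicate, a variant of the one in [9]. Informally, $E\rhd V$ says that $E$ can keep moving silently unless it meets a variable of $V$.

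**Definition 3.4 (Guardedness).** For a set $V$ of variables:

- $X\rhd V$ iff $X\in V$, and $\mathbf 0\rhd V$ never holds;
- $\alpha.P\rhd V$ iff $\alpha=\tau$ and $P\rhd V$;
- $E+F\rhd V$ iff $E\rhd V$ or $F\rhd V$;
- $\mathsf{rec}X.E\rhd V$ iff $E\rhd V\cup\{X\}$;
- $P\rhd V$ iff $E\rhd V$ for all $E\in\mathit{spt}[\![P]\!]$.

A term is *guarded* if it has no subterm $\mathsf{rec}X.E$ with $E\rhd\{X\}$.

Only the free variables of $E$ matter for $E\rhd V$. The coin of the introduction is guarded, in spite of its silent cycle.

**Lemma 3.5.**

(a) $E[F/X]\rhd V$ iff $E\rhd V'$, where $V'=V\cup\{X\}$ if $F\rhd V$, and $V'=V\setminus\{X\}$ otherwise.

(b) No guarded term satisfies $\rhd\,\emptyset$. Guardedness is preserved by substitution of guarded terms and along transitions.

(c) If each term in a set $U$ has a transition labelled in $V$ or a $\tau$-transition with support in $U$, then $E\rhd V$ for all $E\in U$. In particular, no guarded term lies in a trap.

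(d) If $E$ is guarded and $E\rhd V$, then $E$ has a transition labelled in $V$, or a $\tau$-transition all of whose support satisfies $\rhd\,V$.

**Proof.** Part (a) is a structural induction.

(b) A smallest subterm satisfying $\rhd\,\emptyset$ has the form $\mathsf{rec}X.E$ with $E\rhd\{X\}$. So a guarded $F$ in which $Z$ is not free does not satisfy $\rhd\{Z\}$. Preservation under substitution now follows from (a), and preservation along transitions from Definition 3.2.

(c) Let $U_V$ be the largest such set. We show by induction on $E$, for all $V$, that $E\in U_V$ implies $E\rhd V$. Only the case $A\equiv\mathsf{rec}X.E$ is not immediate. By (S), the set $\{G\mid G[A/X]\in U_V\}$ satisfies the hypothesis of (c) for $V\cup\{X\}$. It contains $E$, since $E[A/X]$ has the transitions of $A$. Hence $E\rhd V\cup\{X\}$.

(d) Again only $A\equiv\mathsf{rec}X.E$ needs attention. Apply the induction hypothesis to $E\rhd V\cup\{X\}$. By (c) and guardedness, the resulting transition is not labelled $X$. By (a), the corresponding transition of $A$ is as required. ∎

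## 4 Fundamental properties of branching bisimilarity

We describe $\sim_b$ by conditions on individual states and paths. A different state-based characterization, for weak distribution bisimilarity, is given in [8].

**Definition 4.1 (Abstraction).** Let $S,T$ be finite automata and $h:S\to\mathit{Distr}(T)$. A transition $s\xrightarrow{\tau}\mu$ is *inert* if $h(\mu)=h(s)$. We write $s\leadsto s'$ if a possibly empty path of inert transitions leads from $s$ to $s'$. A state $s$ is *pure* if $h(s)$ is Dirac. The map $h$ is an *abstraction* if:

- **(H1)** $s\xrightarrow{\alpha}\mu$ implies $h(s)\xrightarrow{(\alpha)}h(\mu)$;
- **(H2)** for each $s$ there is a pure $s'$ with $s\leadsto s'$;
- **(H3)** if $h(s)=\delta(t)$ and $t\xrightarrow{\alpha}\xi$, then $s\leadsto s'$ and $\delta(s')\xrightarrow{\alpha}\mu$ for some $s',\mu$ with $h(\mu)=\xi$.

The *profile* of $s$ is the set $\{(\alpha,h(\mu))\mid\delta(s)\xrightarrow{\alpha}\mu\}$.

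Note that if $s$ is pure and $s\leadsto s'$, then $h(s')=h(s)$.

**Lemma 4.2.** If $h$ is an abstraction and $h(\mu)=h(\nu)$, then $\mu\sim_b\nu$. Hence states with the same profile are related by $\sim_{rb}$.

**Proof.** Suppose that every state $\leadsto$-reachable from $\mathit{spt}(\varrho)$ can $\leadsto$-reach a set $Z$. Let each such state outside $Z$ take the first transition of a shortest inert path to $Z$. This gives an absorbing Markov chain, so $\varrho\Rightarrow\bar\varrho$ for some $\bar\varrho\in\mathit{Distr}(Z)$ with $h(\bar\varrho)=h(\varrho)$.

We check that the kernel of $h$ is a branching bisimulation. Let $h(\mu)=h(\nu)$. By the observation above and (H2), we have $\nu\Rightarrow\sum_th(\mu)(t)\,\nu_t$ with $h(\nu_t)=\delta(t)$.

If $\mu=\sum_ip_i\mu_i$, take $\nu_i=\sum_th(\mu_i)(t)\,\nu_t$.

If $\mu\xrightarrow{\alpha}\mu'$, then (H1) gives $h(\mu)=\sum_kq_k\delta(t_k)$ and $h(\mu')=\sum_kq_k\xi_k$. For each $k$, either $t_k\xrightarrow{\alpha}\xi_k$, or $\alpha=\tau$ and $\xi_k=\delta(t_k)$. In both cases

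$$\nu_{t_k}\Rightarrow\bar\nu_k\xrightarrow{(\alpha)}\nu_k'\quad\text{with}\quad h(\bar\nu_k)=\delta(t_k),\ h(\nu'_k)=\xi_k.$$

In the first case this follows from (H3) and the observation, and in the second it is trivial. Combine these transitions with weights $q_k$. ∎

For the converse we pass to a quotient vector space, as is done for weighted automata in [4]. The other tool is the least superharmonic majorant, from the theory of optimal stopping.

**Theorem 4.3.** Every finite automaton $S$ has an abstraction $h:S\to\mathit{Distr}(T)$, called *canonical*, such that:

(a) $\mu\sim_b\nu$ iff $h(\mu)=h(\nu)$; hence $s\sim_{rb}s'$ iff $s$ and $s'$ have the same profile;

(b) every $\delta(t)$ with $t\in T$ is the image of a state;

(c) if $h(s)=\sum_kp_k\xi_k$ with all $p_k>0$ and all $(\tau,\xi_k)$ in the profile of $s$, then $\xi_k=h(s)$ for all $k$.

**Proof.** Let $K\subseteq\mathbb R^S$ consist of the finite non-negative combinations of the vectors $d_e$ and the differences $\mu-\nu$ with $\mu\sim_b\nu$. Then $W=K\cap-K$ is a subspace, and by symmetry of $\sim_b$ it contains these differences. Let $\pi:\mathbb R^S\to\mathbb R^S/W$ be the quotient map. For the moment, call $e$ inert if $d_e\in W$, and read $\leadsto$ accordingly.

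If a sum of elements of $K$ lies in $W$, then so does each summand. Hence each element of $W$ is a non-negative combination of inert $d_e$ and differences of bisimilar distributions. Likewise, if $\nu\Rightarrow\nu'$ and $\pi(\nu)=\pi(\nu')$, then $\nu'-\nu$ is a non-negative combination of inert $d_e$.

*Step 1: functions that vanish on $W$.* For $g:S\to\mathbb R$ put $g_0=g$ and

$$g_{n+1}(s)=\max\big(\{g(s)\}\cup\{g_n(\eta)\mid s\xrightarrow{\tau}\eta\text{ inert}\}\big).$$

This sequence is increasing and bounded. Its limit $\hat g$ satisfies $\hat g(d_e)\le0$ for inert $e$, and

$$g(s)\le\hat g(s)\le\max\{g(s')\mid s\leadsto s'\}.\tag{1}$$

By the previous paragraph,

$$\nu\Rightarrow\nu'\text{ and }\pi(\nu)=\pi(\nu')\quad\text{imply}\quad\hat g(\nu')\le\hat g(\nu).\tag{2}$$

Call $g$ *admissible* if $\delta(s)\sim_b\nu$ implies $g(s)\le\hat g(\nu)$. We claim that $\hat g$ then vanishes on $W$.

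We show by induction on $n$ that $\mu\sim_b\nu$ implies $g_n(\mu)\le\hat g(\nu)$. Definition 3.3(a) gives $\nu\Rightarrow\bar\nu=\sum_s\mu(s)\nu_s$ with $\pi(\bar\nu)=\pi(\nu)$ and $\delta(s)\sim_b\nu_s$. By (2) it therefore suffices to treat $\mu=\delta(s)$. Admissibility gives $g(s)\le\hat g(\nu)$. Let $n>0$ and let $s\xrightarrow{\tau}\eta$ be inert. Definition 3.3(b) gives $\nu\Rightarrow\nu'$ with $\eta\sim_b\nu'$. Here $\pi(\nu')=\pi(\eta)=\pi(s)=\pi(\nu)$, so $g_{n-1}(\eta)\le\hat g(\nu')\le\hat g(\nu)$. This completes the induction.

So $\hat g\le0$ on differences of bisimilar distributions and on inert $d_e$, and hence on $W$. As $W$ is a subspace, the claim follows.

*Step 2: the states of $T$.* Let $T$ be the set of vertices of the polytope $\pi(\mathit{Distr}(S))$, and put $S_t=\{s\mid\pi(s)=t\}$. Since $t$ is a vertex, $S_t$ is non-empty, and $\pi(\nu)=t$ implies $\mathit{spt}(\nu)\subseteq S_t$. Thus $S_t$ is closed under $\leadsto$, and its indicator function $g^t$ is admissible. Define $h(s)(t)=\hat g^t(s)$. By (1), $h(s)=\delta(t)$ for $s\in S_t$.

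Choose $s_t\in S_t$ for each $t$. Given $\mu$, write $\pi(\mu)$ as a convex combination $\sum_t\lambda_tt$. Then $\mu-\sum_t\lambda_t\delta(s_t)\in W$, so $h(\mu)(t)=\lambda_t$ by Step 1. Hence $h(\mu)$ is a distribution, and $h(\mu)=h(\nu)$ iff $\pi(\mu)=\pi(\nu)$. In particular the two meanings of "inert" agree. Each $s$ has $\hat g^t(s)>0$ for some $t$, so (1) gives (H2).

*Step 3: the transitions of $T$.* Let $M_{t,\alpha}$ be the convex hull of $\{h(\mu)\mid s\in S_t,\ s\xrightarrow{\alpha}\mu\}$, with the point $\delta(t)$ added if $\alpha=\tau$. Give $t$ a transition $t\xrightarrow{\alpha}\xi$ for each vertex $\xi$ of $M_{t,\alpha}$, omitting $t\xrightarrow{\tau}\delta(t)$. Then $\delta(t)\xrightarrow{(\alpha)}\xi$ iff $\xi\in M_{t,\alpha}$.

Fix $\alpha$ and a strictly positive $\varphi:T\to\mathbb R$. With $\max\emptyset=0$, put

$$g(s)=\max\{\varphi(h(\mu))\mid\delta(s)\xrightarrow{(\alpha)}\mu\}.$$

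This $g$ is admissible. Indeed, let $\delta(s)\sim_b\nu$ and $g(s)>0$. If $\alpha=\tau$ and the maximum is attained at $\mu=\delta(s)$, then $g(s)=\varphi(h(\nu))\le g(\nu)\le\hat g(\nu)$. Otherwise it is attained by some $s\xrightarrow{\alpha}\mu$. A matching $\nu\Rightarrow\bar\nu\xrightarrow{(\alpha)}\nu'$ then gives $g(s)=\varphi(h(\nu'))\le g(\bar\nu)\le\hat g(\nu)$, by (1) and (2).

So $\hat g$ vanishes on $W$ and is constant on $S_t$. By (1) its value there is $\max_{S_t}g=\max\varphi(M_{t,\alpha})$. Consequently, for all $s$,

$$\hat g(s)=\sum_th(s)(t)\cdot\max\varphi(M_{t,\alpha}).\tag{3}$$

For (H1), let $s\xrightarrow{\alpha}\mu$. Then $\varphi(h(\mu))$ is at most the right-hand side of (3). Taking $\varphi=1$ shows that $M_{t,\alpha}\neq\emptyset$ for all $t\in\mathit{spt}(h(s))$. By adding constants, the inequality extends to all $\varphi:T\to\mathbb R$. The separation theorem now gives $h(\mu)\in\sum_{t\in\mathit{spt}(h(s))}h(s)(t)\,M_{t,\alpha}$, that is, $h(s)\xrightarrow{(\alpha)}h(\mu)$.

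For (H3), let $s\in S_t$ and $t\xrightarrow{\alpha}\xi$. Choose $\varphi>0$ whose maximum on $M_{t,\alpha}$ is attained only at $\xi$. By (1) and (3), $s\leadsto s'$ for some $s'\in S_t$ with $g(s')=\varphi(\xi)$. Since $(\alpha,\xi)\ne(\tau,\delta(t))$, this value comes from a transition $s'\xrightarrow{\alpha}\mu$ with $h(\mu)=\xi$.

Thus $h$ is an abstraction. Parts (a) and (b) follow from Step 2 and Lemma 4.2. In (c), write $\xi_k=h(\mu_k)$ with $\delta(s)\xrightarrow{\tau}\mu_k$. The vectors $p_k(\mu_k-\delta(s))$ lie in $K$ and their sum lies in $W$, so each lies in $W$. ∎

**Corollary 4.4.** The relations $\sim_b$ and $\sim_{rb}$ are equivalences, $\sim_b$ is closed under convex combinations, and ${\sim_{rb}}\subseteq{\sim_b}$. Moreover, $\mu\oplus_r\varrho\sim_b\nu\oplus_r\varrho$ with $r>0$ implies $\mu\sim_b\nu$.

**Proof.** All claims except the inclusion follow from Theorem 4.3(a) and linearity of $h$. If $s\sim_{rb}s'$, then adding $(\delta(s),\delta(s'))$ and its converse to $\sim_b$ gives a branching bisimulation. The inclusion for distributions follows by convexity. ∎

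Two abstractions into the same automaton together form an abstraction of the disjoint union. Call a map $f$ on states a *homomorphism* if the transitions of $f(s)$ are exactly the images of those of $s$. Homomorphisms, including the identity, are abstractions. So $s\sim_{rb}f(s)$ by Lemma 4.2.

Let $S$ be a finite closed set of terms containing $X$ and $E$. The automaton $S_E$ is obtained from $S$ by replacing each $X$-transition with all transitions of $E$ that are not labelled $X$. We call the new transitions *plugged*. By (S), the map $G\mapsto G[\mathsf{rec}X.E/X]$ is a homomorphism on $S_E$. In particular, the state $X$ of $S_E$ is rooted branching bisimilar to $\mathsf{rec}X.E$. Below, $S$ is always taken large enough to contain the terms under discussion.

**Lemma 4.5 (Congruence).** The relation $\sim_{rb}$ is a congruence for all operators, including recursion. Both $\sim_b$ and $\sim_{rb}$ are preserved by substitution.

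**Proof.** The cases of prefix, $+$, $\partial$ and $\oplus_r$ follow from Definition 3.3 and Corollary 4.4.

Let $E\sim_{rb}F$, and let $h:S\to\mathit{Distr}(T)$ be canonical. Form $T'$ by replacing each $X$-transition of $T$ with the transitions $(\alpha,h(\mu))$ for $E\xrightarrow{\alpha}\mu$, $\alpha\neq X$. We claim that $h$ is an abstraction into $T'$, both from $S_E$ and from $S_F$.

Inert paths of $S$ persist, so only the new transitions need checking. If $s$ has an $X$-transition, then by (H1) so does every $t\in\mathit{spt}(h(s))$. If $h(s)=\delta(t)$ and $t$ has an $X$-transition, then by (H3) so does some $s'$ with $s\leadsto s'$. As $E$ and $F$ have the same profile, these two facts give (H1) and (H3) for the new transitions. The state $X$ has the same profile in $S_E$ and $S_F$, so $\mathsf{rec}X.E\sim_{rb}\mathsf{rec}X.F$.

For a substitution $[G/X]$, add to both $S$ and $T$ a disjoint copy of a finite closed set containing $G$, on which $h$ is the identity. Replace the $X$-transitions of $S$ and $T$ with the transitions of this copy of $G$. The same two facts show that $h$ remains an abstraction, and states with equal profiles keep equal profiles. Finally, $s\mapsto s[G/X]$, extended by the identity on the copy, is a homomorphism. ∎

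**Lemma 4.6 (Unique fixed points).** If $F\sim_{rb}E[F/X]$ and not $E\rhd\{X\}$, then $F\sim_{rb}\mathsf{rec}X.E$.

**Proof.** Let $h$ be canonical for a finite closed set containing all $G[F/X]$ with $G\in S$. On $S_E$ define $h'(G)=h(G[F/X])$. By Lemma 3.5(c), $E$ has no $X$-transition. Also, $F$ and $E[F/X]$ have the same profile. So by (S), the $h'$-profile of $G$ in $S_E$ equals the $h$-profile of $G[F/X]$. In view of the case $G\equiv X$, it suffices to show that $h'$ is an abstraction. Condition (H1) follows from the equality of profiles.

Every state of $S_E$ can $\leadsto$-reach a bottom strongly connected component $U$ of $\leadsto$. So it suffices to check (H2) and (H3) on such a $U$.

Suppose that a state of $U$ has an inert plugged transition. Then $E$ has a $\tau$-transition with support in $U$. Moreover, every state of $U$ then has an inert transition. So each has, in $S$, an $X$-transition or a $\tau$-transition with support in $U$. Lemma 3.5(c), applied to $U\cup\{E\}$, gives $E\rhd\{X\}$, a contradiction.

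Next, suppose that $G\in U$ and that $G[F/X]$ inherits an inert transition from $F$. Then $h'(G)$ is a convex combination of points $h'(\mu_k)$ with $E\xrightarrow{\tau}\mu_k$. All pairs $(\tau,h'(\mu_k))$ lie in the profile of $G[F/X]$, so $h'(\mu_k)=h'(G)$ by Theorem 4.3(c). Then $G$ has an inert plugged transition, which we just excluded.

Hence, for $G\in U$, each inert path from $G[F/X]$ is an instance of an inert path from $G$. The end points have equal profiles, so (H2) and (H3) carry over from $h$ to $h'$. ∎

## 5 Completeness: the guarded case

As in [12], $P\approx Q$ abbreviates the equations $\alpha.(P\oplus_qP')=\alpha.(Q\oplus_qP')$ for all $\alpha$, $q$ and $P'$.

**Definition 5.1.** The theory $AX_{\rm fin}$ consists of A1–A4, P1–P3, C, B$_n$ for $n\ge0$, and G$_1$ from Table 1. The theory $AX_{\rm g}$ contains R1–R3 as well. Provability uses equational logic, with a congruence rule for each operator, including $\mathsf{rec}X$.

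| Name | Axiom |
|---|---|
| A1 | $E+F=F+E$ |
| A2 | $(E+F)+G=E+(F+G)$ |
| A3 | $E+E=E$ |
| A4 | $E+\mathbf 0=E$ |
| P1 | $P\oplus_rQ=Q\oplus_{1-r}P$ |
| P2 | $P\oplus_r(Q\oplus_sR)=(P\oplus_{\bar r}Q)\oplus_{\bar s}R$, where $r=\bar r\bar s$ and $(1-r)(1-s)=1-\bar s$ |
| P3 | $P\oplus_rP=P$ |
| C | $\alpha.P+\alpha.Q=\alpha.P+\alpha.(P\oplus_rQ)+\alpha.Q$ |
| B$_n$ | $\partial\big(H+\sum_{j=1}^n\alpha_j.(P_j\oplus_rQ_j)+\tau.R\big)\approx R$, where $R$ abbreviates $\partial\big(E+H+\sum_{j=1}^n\alpha_j.P_j\big)\oplus_r\partial\big(F+H+\sum_{j=1}^n\alpha_j.Q_j\big)$ |
| G$_1$ | $\partial\big(E+\tau.P+\tau.(P\oplus_r\partial(E+\tau.P))\big)\approx\partial(E+\tau.P)$ |
| R1 | $\mathsf{rec}X.E=E[\mathsf{rec}X.E/X]$ |
| R2 | from $F=E[F/X]$ infer $F=\mathsf{rec}X.E$, provided not $E\rhd\{X\}$ |
| R3 | $\mathsf{rec}X.(X+E)=\mathsf{rec}X.E$ |

*Table 1. Axioms for guarded terms.*

Axioms A1–C are those for strong bisimilarity in [12], and R1–R3 are Milner's [16], read probabilistically as in [9]. Axiom G$_1$ is the one-summand case of the syntactic form of G suggested in [12]. The family B$_n$ replaces BP. With $E\equiv F$, axioms B$_0$ and P3 give the branching axiom of [13]:

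$$\partial(H+\tau.\partial(E+H))\approx\partial(E+H).\tag{B}$$

**Lemma 5.2 (Soundness).** $AX_{\rm g}$ is sound for $\sim_{rb}$.

**Proof.** Lemma 4.5 covers the congruence rules and Lemma 4.6 covers R2. The two sides of A1–A4, C and R1 have the same combined transitions, and those of P1–P3 denote the same distribution. For R3, note that $S_{X+E}=S_E$.

Write B$_n$ or G$_1$ as $\partial(L)\approx R$. By inspection, $L\xrightarrow{\alpha}\mu$ implies $[\![R]\!]\xrightarrow{(\alpha)}\mu$. For B$_n$ we have $\delta(L)\Rightarrow[\![R]\!]$. For G$_1$, $[\![R]\!]$ is Dirac and each of its transitions is one of $\delta(L)$. In both cases the identity relation, extended with $(\delta(L),[\![R]\!])$ and its converse, is a branching bisimulation. Now apply Corollary 4.4. ∎

As observed in [12], P1–P3 equate all terms that denote the same distribution, so we may use distributions as terms. These axioms also show that provable $\approx$ is preserved by $\oplus_r$, and that $\vdash P\approx Q$ implies $\vdash\alpha.P=\alpha.Q$. For a variable $X$, we let $X.\mu$ stand for $X$.

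**Lemma 5.3.** $AX_{\rm g}\vdash E=\sum_{E\xrightarrow{\alpha}\mu}\alpha.\mu$. If $\delta(E)\xrightarrow{\alpha}\mu$, then $AX_{\rm g}\vdash E=E+\alpha.\mu$.

**Proof.** The first claim is a structural induction. For $\mathsf{rec}X.E$, expand the body, remove a summand $X$ by R3, and unfold by R1. The copies of the rewritten recursion that appear are provably equal to $\mathsf{rec}X.E$. The second claim follows with A3 and C. ∎

The next lemma derives the instances of G and BP that we need.

**Lemma 5.4.** Let $\mu\xrightarrow{(\alpha_j)}\mu_j$ for $j=1,\dots,n$, and put $H\equiv\sum_j\alpha_j.\mu_j$.

(a) If $\mu=\delta(F)$, then $AX_{\rm g}\vdash\partial(F+H)\approx\partial(F)$.

(b) $AX_{\rm g}\vdash\partial(H+\tau.\mu)\approx\mu$.

**Proof.** (a) We use induction on $n$. Put $F'\equiv F+\sum_{j<n}\alpha_j.\mu_j$, so that $\vdash\partial(F')\approx\partial(F)$. If $\delta(F)\xrightarrow{\alpha_n}\mu_n$, then the last summand is absorbed by Lemma 5.3. Otherwise $\alpha_n=\tau$, and there are two cases.

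If $\mu_n=\delta(F)$, then $\vdash F+H=F'+\tau.\partial(F')$, and (B) applies.

If not, then $\mu_n=\eta\oplus_r\delta(F)$ with $\delta(F)\xrightarrow{\tau}\eta$ and $0<r<1$. Lemma 5.3 gives $\vdash F'=F'+\tau.\eta$. Hence $\vdash F+H=F'+\tau.\eta+\tau.(\eta\oplus_r\partial(F'+\tau.\eta))$, and G$_1$ applies.

(b) We use induction on the size of $\mathit{spt}(\mu)$. For $\mu=\delta(F)$, part (a) and (B) give

$$\vdash\partial(H+\tau.\partial(F))=\partial(H+\tau.\partial(F+H))\approx\partial(F+H)\approx\partial(F).$$

Otherwise write $\mu=\mu'\oplus_r\mu''$ with disjoint supports. Accordingly, $\mu_j=\mu_j'\oplus_r\mu_j''$ with $\mu'\xrightarrow{(\alpha_j)}\mu'_j$ and $\mu''\xrightarrow{(\alpha_j)}\mu''_j$. By the induction hypothesis $\vdash\mu\approx R$, where

$$R\equiv\partial\Big(\tau.\mu'+\sum_j\alpha_j.\mu_j'\Big)\oplus_r\partial\Big(\tau.\mu''+\sum_j\alpha_j.\mu_j''\Big).$$

Hence $\vdash\partial(H+\tau.\mu)=\partial(H+\tau.R)\approx R\approx\mu$. The middle step is an instance of some B$_k$, in which the summands that are variables form the common part. ∎

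A *system* is a finite list of equations $Z_i=E_i$ with guarded right-hand sides. It is *guarded* if there is no non-empty set $V$ of its variables such that $E_i\rhd V$ for all $Z_i\in V$. A *solution* is a list of guarded terms $F_i$, in which no $Z_j$ is free, with $\vdash F_i=E_i[\vec F/\vec Z]$. The next proof follows [16].

**Lemma 5.5.** In $AX_{\rm g}$, a guarded system has a solution, and any two solutions are provably equal.

**Proof.** We use induction on the number $n$ of equations, the case $n=0$ being trivial. The term $A\equiv\mathsf{rec}Z_n.E_n$ is guarded. Consider the reduced system $Z_i=E_i[A/Z_n]$ for $i<n$. If a set $V$ violated its guardedness, then by Lemma 3.5(a) the original system would be violated too: by $V\cup\{Z_n\}$ if $A\rhd V$, and by $V$ otherwise. So the reduced system is guarded.

Write $\sigma=[F_i/Z_i]_{i<n}$. A solution of the reduced system extends to the original one with $F_n\equiv A\sigma$, by R1. Conversely, let $\vec F$ solve the original system. The term $A\sigma$ is guarded, so R2 gives $\vdash F_n=A\sigma$. Hence $F_1,\dots,F_{n-1}$ solve the reduced system, and uniqueness follows. ∎

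**Theorem 5.6.** Let $E\sim_{rb}F$, where $E$ and $F$ may be open.

(a) If $E$ and $F$ are guarded, then $AX_{\rm g}\vdash E=F$.

(b) If $E$ and $F$ are recursion-free, then $AX_{\rm fin}\vdash E=F$.

**Proof.** (a) Let $S$ consist of the terms reachable from $E$ and $F$, and let $h:S\to\mathit{Distr}(T)$ be canonical. By Lemma 3.5, all terms of $S$ are guarded and $S$ has no trap.

Neither has $T$. For suppose that $V$ is a trap of $T$, and put $U=\{s\mid\mathit{spt}(h(s))\subseteq V\}$. This set is non-empty by Theorem 4.3(b). An inert transition of $s\in U$ has its support in $U$. If $s\in U$ has no inert transition, then it is pure by (H2), and by (H3) it has a $\tau$-transition with support in $U$. So $U$ would be a trap.

For a family $N$ of terms indexed by states, write $\xi[N]$ for $\sum_t\xi(t)\delta(N_t)$. As there are no traps, the systems

$$Z_s=\sum_{s\xrightarrow{\alpha}\mu}\alpha.\mu[Z]\quad(s\in S)\qquad\text{and}\qquad Z_t=\sum_{t\xrightarrow{\alpha}\xi}\alpha.\xi[Z]\quad(t\in T)$$

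in fresh variables are guarded. By Lemma 5.3, the terms $s\in S$ themselves solve the first. Let $N$ solve the second, and put

$$N'_t\equiv\sum_{t\xrightarrow{\alpha}\xi}\alpha.\xi[N],\qquad\tilde s\equiv\sum_{s\xrightarrow{\alpha}\mu}\alpha.h(\mu)[N].$$

Then $\vdash N_t=N_t'$. We claim that

$$\vdash\partial(\tilde s)\approx h(s)[N]\qquad\text{for all }s\in S.\tag{4}$$

By (H1), each summand of $\tilde s$ is provably equal to some $\alpha.\varrho$ with $h(s)[N']\xrightarrow{(\alpha)}\varrho$. So Lemma 5.4 applies, with $\tilde s$ as $H$ and $h(s)[N']$ as $\mu$.

If $s$ has an inert transition, then $\vdash\tilde s=\tilde s+\tau.h(s)[N']$, and Lemma 5.4(b) gives (4). If it has none, then $h(s)=\delta(t)$ for some $t$ by (H2), and each transition of $t$ lies in the profile of $s$ by (H3). Lemma 5.3 gives $\vdash\tilde s=N'_t+\tilde s$, and Lemma 5.4(a) gives (4).

By (4), the terms $\tilde s$ also solve the first system. Hence $\vdash s=\tilde s$ by Lemma 5.5. Since $E$ and $F$ have the same profile, Lemma 5.3 yields

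$$\vdash E=\tilde E=\tilde E+\tilde F=\tilde F=F.$$

(b) Now $S$ is acyclic. Let the *depth* of a state be the length of a longest path from it. Induction on depth, with (H2), gives:

> **(D)** If $t\in\mathit{spt}(h(s))$, then $s\leadsto s'$ for some $s'$ that has $h(s')=\delta(t)$ and no inert transition.

For $t\in T$, choose a state $s_t$ of least depth with image $\delta(t)$. It has no inert transition. If $t\xrightarrow{\alpha}\xi$ and $t'\in\mathit{spt}(\xi)$, then (H3) and (D) show that $s_{t'}$ has smaller depth than $s_t$. So $T$ is acyclic too.

Both systems therefore have recursion-free solutions, which are provably unique by substitution alone. For recursion-free terms, Lemmas 5.3 and 5.4 do not use R1–R3. So the proof of (a) takes place in $AX_{\rm fin}$. ∎

## 6 Completeness: the unguarded case

We say that $P$ *returns to* $X$ if $P$ is guarded and $P\rhd\{X\}$. This is again a syntactic condition.

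**Definition 6.1.** The theory $AX_{\rm rec}$ extends $AX_{\rm g}$ with the axioms of Table 2.

| Name | Axiom |
|---|---|
| R4 | $\mathsf{rec}X.(\tau.\partial(X+E)+G)=\mathsf{rec}X.(\tau.\partial(E+G)+G)$ |
| R5 | $\mathsf{rec}X.(\tau.\partial(\tau.P+F)+G)=\mathsf{rec}X.(\tau.\partial(\tau.P+E+F)+G)$, if $P\equiv\partial(E)\oplus_rQ$ returns to $X$ |
| R6 | $\mathsf{rec}X.(\tau.P+\tau.Q+G)=\mathsf{rec}X.(\tau.(P\oplus_rQ)+G)$, if $P$ and $Q$ return to $X$ |
| R7 | $\mathsf{rec}X.(E[F/Y])=A\big[\mathsf{rec}Y.(F[A/X])\,/\,Y\big]$, where $A\equiv\mathsf{rec}X.E$, $Y\not\equiv X$, and $Y$ is not free in $F$ |

*Table 2. Axioms for unguarded recursion.*

Axiom R4 is taken from [10], and R5 is a probabilistic relative of another axiom of that paper. Axiom R7 is Bekić's identity [3]. On its left-hand side, the free occurrences of $X$ in $F$ become bound.

Call a $\tau$-transition *returning* if all of its support satisfies $\rhd\{X\}$. If $P$ returns to $X$, let $\mathit{Cl}(P)$ be the set of terms reachable from $\mathit{spt}[\![P]\!]$ by zero or more returning transitions.

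**Lemma 6.2.** From each term of $\mathit{Cl}(P)$, a path of returning transitions leads to a term with an $X$-transition.

**Proof.** All terms of $\mathit{Cl}(P)$ are guarded and satisfy $\rhd\{X\}$. By Lemma 3.5(d), each has an $X$-transition or a returning transition. If the claim failed for some term, then the terms reachable from it by returning transitions would form a trap. This contradicts Lemma 3.5(c). ∎

We also adapt the clusters of [18]. Let $U$ be a non-empty set of states of a finite automaton $S$. A $\tau$-transition from $U$ with support in $U$ is *internal*. For any other transition $u\xrightarrow{\alpha}\mu$ with $u\in U$, the pair $(\alpha,\mu)$ is an *exit*. Call $U$ a *cluster* if, for each exit, each state of $U$ has a path of internal transitions to a state having that exit.

Let $S/U$ be obtained by deleting the internal transitions and identifying the states of $U$. If $U$ is a cluster, then the quotient map is an abstraction. Indeed, all states are pure, internal transitions are inert, and the cluster condition gives (H3).

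**Lemma 6.3 (Soundness).** R4–R7 are sound for $\sim_{rb}$.

**Proof.** Write R4, R5 or R6 as $\mathsf{rec}X.E_1=\mathsf{rec}X.E_2$. In each case we give a set $U$ that is a cluster of both $S_{E_1}$ and $S_{E_2}$. Both $E_1$ and $E_2$ will have a $\tau$-transition with support in $U$, and they will differ only in such transitions. Then $S_{E_1}/U=S_{E_2}/U$, and $X$ has the same profile under the two quotient maps. Soundness follows by Lemma 4.2.

For R4 take $U=\{X+E,\ E+G\}$. In either automaton, both states have all exits.

For R5 put $D_1\equiv\tau.P+F$ and $D_2\equiv\tau.P+E+F$, and take $U=\mathit{Cl}(P)\cup\{D_1,D_2\}$. Both $D_1$ and $D_2$ reach all of $\mathit{Cl}(P)$ internally. In $S_{E_i}$, each state of $\mathit{Cl}(P)$ reaches $D_i$ internally, by Lemma 6.2 and a plugged transition. Finally, each transition of $D_{3-i}$ is a transition of $D_i$ or of $E\in\mathit{Cl}(P)$.

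For R6 take $U=\mathit{Cl}(P\oplus_rQ)$. By Lemma 6.2, it is strongly connected by internal transitions in either automaton.

For R7, let $A_1$ and $A_2$ be the two sides, and put $D\equiv\mathsf{rec}Y.(F[A/X])$. Let $e$ and $f$ be the sets of transitions of $E$ and $F$, respectively, with labels other than $X$ and $Y$. Put $e^+=e\cup f$ if $E$ has a $Y$-transition, and $e^+=e$ otherwise. Put $f^+=f\cup e$ if $F$ has an $X$-transition, and $f^+=f$ otherwise. Consider

$$\sigma_1=[A_1/X,\ F[A_1/X]/Y]\qquad\text{and}\qquad\sigma_2=[A_2/X,\ D/Y].$$

By (S) and Definition 3.2, the transitions of $X\sigma_i$ are $e^+\sigma_i$ and those of $Y\sigma_i$ are $f^+\sigma_i$, for $i=1,2$. So both substitutions are homomorphisms on the automaton obtained from $S$ by replacing $X$-transitions with $e^+$ and $Y$-transitions with $f^+$. Hence $A_1\sim_{rb}A_2$. ∎

**Lemma 6.4.** In $AX_{\rm rec}$, every term is provably equal to a guarded term.

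**Proof.** By structural induction it suffices to treat $\mathsf{rec}X.E$ with $E$ guarded. Expand $E$ by Lemma 5.3, and remove a summand $X$ by R3. Let $G$ be the sum of the remaining summands that do not stem from returning transitions. Then $G$ is guarded, and not $G\rhd\{X\}$. If there are no other summands, we are done. Otherwise R6 merges them into a single $\tau.P$, where $P$ returns to $X$. Lemma 5.4(b), with $n=0$, then gives

$$\vdash\mathsf{rec}X.E=\mathsf{rec}X.(\tau.\partial(\tau.P)+G).$$

We add the terms of $\mathit{Cl}(P)$ to the inner sum $D$ one by one, starting from $D\equiv\tau.P$. As long as terms are missing, some missing term $s$ lies in the support of a returning transition $D\xrightarrow{\tau}\mu$. Write $\mu$ as $\partial(s)\oplus_rQ$, using P3 if $\mu$ is Dirac. Then Lemma 5.3 and R5 add $s$ to $D$.

At the end, Lemmas 5.3 and 6.2 give $\vdash D=X+K+H_0$. Here $K$ collects the summands for the returning transitions of $D$, among them $\tau.P$, and $H_0$ collects the other summands except $X$. Take $Y$ fresh and put

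$$H\equiv H_0+G,\qquad E_0\equiv\tau.\partial(Y+H)+G,\qquad A\equiv\mathsf{rec}X.E_0.$$

Neither $G$ nor $H$ satisfies $\rhd\{X\}$, so $A$ is guarded. By R4,

$$\vdash\mathsf{rec}X.E=\mathsf{rec}X.(E_0[K+G/Y]).$$

The set $U=\mathit{Cl}(P)\cup\{Y+H\}$ is a cluster of $S_{E_0}$. Indeed, every exit is a transition of $Y+H$, and by Lemma 6.2 every state of $U$ reaches $Y+H$ internally. The states $K+G$ and $X$ of $S_{E_0}$ each have the transitions of $G$, one or more $\tau$-transitions with support in $U$, and nothing else. So they have the same profile under the quotient map, and therefore $(K+G)[A/X]\sim_{rb}A$.

Both of these terms are guarded, so Theorem 5.6 gives $\vdash(K+G)[A/X]=A$. Using R7 twice and then R4, we derive

$$\begin{aligned}\mathsf{rec}X.(E_0[K+G/Y])&=A\big[\mathsf{rec}Y.((K+G)[A/X])\,/\,Y\big]\\&=A[\mathsf{rec}Y.A\,/\,Y]\\&=\mathsf{rec}X.(\tau.\partial(X+H)+G)\\&=\mathsf{rec}X.(\tau.\partial(H+G)+G).\end{aligned}$$

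The last term is guarded. ∎

The main result now follows.

**Theorem 6.5 ($AX_{\rm rec}$ sound and complete for $\sim_{rb}$).** For arbitrary terms, open or closed, guarded or not,

$$E\sim_{rb}F\iff AX_{\rm rec}\vdash E=F\qquad\text{and}\qquad P\sim_{rb}Q\iff AX_{\rm rec}\vdash P=Q.$$

**Proof.** Soundness is given by Lemmas 5.2 and 6.3. Let $E\sim_{rb}F$. By Lemma 6.4, both terms are provably equal to guarded terms. These are related by $\sim_{rb}$ by soundness, and so they are provably equal by Theorem 5.6.

If $P\sim_{rb}Q$, then P1–P3 rewrite $P$ and $Q$ to $\sum_ip_i\delta(E_i)$ and $\sum_ip_i\delta(F_i)$ with $E_i\sim_{rb}F_i$. Apply the first case to each $i$. ∎

## 7 Incompleteness: equations of bounded size

We return to the language of [12] and show that no finite set of equation schemes can replace the family B$_n$. Here an *equation* is a pair of recursion-free terms with variables of both sorts. It is *sound* if all its variable-free instances hold for $\sim_{rb}$. The method, an invariant of derivations, is Moller's [17].

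**Theorem 7.1.** Let $\mathcal A$ be infinite and $m\geq1$. No set of sound equations with fewer than $m$ prefixes on each side is complete for $\sim_{rb}$ on the processes of [12].

**Proof.** Take distinct visible actions $a_1,\dots,a_m,b$. Put $D\equiv b.\partial(\mathbf 0)$ and

$$C_1\equiv\sum_ja_j.\partial(\mathbf 0),\quad C_2\equiv\sum_ja_j.\partial(D),\quad M\equiv\partial(\mathbf 0)\oplus_{1/2}\partial(D),\quad R\equiv\partial(C_1)\oplus_{1/2}\partial(C_2).$$

By B$_m$, the following equation is sound:

$$\partial\Big(\tau.\partial\big(\textstyle\sum_ja_j.M+\tau.R\big)\Big)=\partial(\tau.R).\tag{5}$$

Call $E$ *wide* if $E\sim_bR$ and $E$ has an $a_j$-transition for every $j$. This property is invariant under $\sim_{rb}$. We need one fact about it.

> **(W)** If $\varrho\sim_bR$, $E\in\mathit{spt}(\varrho)$ and $E\xrightarrow{a_j}\mu$, then $E\sim_bR$ iff $\mu\sim_bM$.

To see this, let $h$ be canonical. The states $C_1$ and $C_2$ are pure by (H2), so $h(E)=h(C_1)\oplus_\lambda h(C_2)$ for some $\lambda$. By (H1) and (H3), $h(\mu)=h(\mathbf 0)\oplus_\lambda h(D)$. As $\mathbf 0\not\sim_bD$ and $C_1\not\sim_bC_2$, both conditions in (W) say that $\lambda=\frac12$.

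Only the left-hand side of (5) has a subterm $\partial(E)$ with $E$ wide. So it suffices to show that having such a subterm is preserved when an instance $p\sigma$ is replaced by $q\sigma$. Here $p=q$ is a sound equation, and $p$ has fewer than $m$ prefixes. We may assume that $p$ and $q$ are probabilistic terms. Otherwise, extend the equation up to the nearest enclosing $\partial$, with fresh variables for the other summands.

Obtain $p^\circ$ and $q^\circ$ by replacing each probabilistic variable $y$ with $\partial(X_y)$, where $X_y$ is fresh. Substituting $c_X.\partial(\mathbf 0)$ for each variable $X$, with distinct fresh actions $c_X$, merely renames labels. So soundness gives $p^\circ\sim_bq^\circ$. Let $h$ now be canonical for the terms reachable from $p^\circ$ and $q^\circ$.

Let $Z$ be the set of $t\in T$ for which some $G_t$, reachable from $q^\circ$, has $h(G_t)=\delta(t)$ and no inert transition. By (D), $Z$ contains $\mathit{spt}(h(G))$ for each $G$ reachable from $q^\circ$. So $Z$ is closed, by (H3). Since $h(p^\circ)=h(q^\circ)$, condition (H1) shows that $Z$ also contains $\mathit{spt}(h(G))$ for each $G$ reachable from $p^\circ$. For such a $G$ and $t\in\mathit{spt}(h(G))$, conditions (H1) and (H3) show that $G_t$ offers every label other than $\tau$ that $G$ offers. In particular, every variable of $p$ occurs in $q$.

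Now consider an occurrence of $\partial(E)$ with $E$ wide. If it is not inside $p\sigma$, it survives the replacement up to $\sim_{rb}$. If it is inside the instance of a variable, it occurs in $q\sigma$ too. Otherwise $E\equiv u\sigma$ for a subterm $\partial(u)$ of $p$.

In that case, as $u$ has fewer than $m$ prefixes, some transition $u\sigma\xrightarrow{a_j}\mu$ stems from a variable summand $X$ of $u$. By (W), $\mu\sim_bM$. For each $t\in\mathit{spt}(h(u^\circ))$, the term $G_t$ has an $X$-transition, so $G_t\equiv v_t^\circ$ for a subterm $\partial(v_t)$ of $q$. Moreover,

$$u^\circ\sim_b\sum_th(u^\circ)(t)\,\delta(v_t^\circ).$$

Substitute $\tau.\sigma(y)$ for each $X_y$, and apply $\sigma$ to the other variables. Each $y$ occurs in $u$ and $v_t$ only under a prefix, and $\partial(\tau.P)\approx P$ is sound. So Lemma 4.5 gives

$$R\sim_bu\sigma\sim_b\sum_th(u^\circ)(t)\,\delta(v_t\sigma).$$

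Since $v_t\sigma\xrightarrow{a_j}\mu$ and $\mu\sim_bM$, fact (W) gives $v_t\sigma\sim_bR$. Finally, $v_t$ has all variable summands and all visible initial actions of $u$. So $v_t\sigma$ is wide. ∎

## 8 Concluding remarks

We extended the completeness theorem of [12] to all finite-state processes and removed its semantic side conditions. On the original language, B$_n$ and G$_1$ are special cases of BP and G, so Theorem 5.6(b) implies the completeness result of [12]. Theorem 4.3 supplies the state-based characterization that [12] notes to be missing. It also gives a new proof of the cancellation law of [11]. On recursion-free processes this proof needs no compactness argument, because the sequence $g_n$ becomes constant.

Some questions remain. We have not axiomatized the finitary reading of weak transitions on processes with silent cycles, where cancellation fails. We do not claim that the axioms are independent, and R7 in particular may be derivable. Theorem 7.1 leaves open the case of a finite set of actions. Finally, the canonical abstraction is a natural target for the minimization algorithm asked for in [12], but we have not shown that it can be computed in polynomial time.
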